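\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A short proof of the twelfth moment bound]{A short proof of the twelfth moment bound\\ for Dirichlet $L$-functions to prime power moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mili\'cevi\'c and White that the twelfth moment of the central values of Dirichlet $L$-functions modulo $q=p^n$ is $O_\varepsilon(p^Aq^{2+\varepsilon})$. The proof applies Burgess' shift inside a short second moment and requires an upper bound for just one complete character sum. It gives $A=6$ and includes the prime $p=2$.
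\end{abstract}

\subjclass[2020]{Primary 11M06; Secondary 11L40}
\keywords{$L$-functions, moments, depth aspect, character sums, Burgess' method}

\maketitle

\section{Introduction}

High moments of a family of $L$-functions measure how rarely its members can be large. The model result is Heath-Brown's estimate \cite{HB12}
\begin{equation}
\label{HB}
\int_0^T\big|\zeta\big(\tfrac12+it\big)\big|^{12}\dx t\ll_\varepsilon T^{2+\varepsilon}\qquad(T\geqslant1),
\end{equation}
which contains the Weyl bound $\zeta(\frac12+it)\ll_\varepsilon(1+|t|)^{1/6+\varepsilon}$. The exponent $2$ was lowered only recently, by de Faveri and Pandey \cite{dFP}.

For Dirichlet characters modulo $q$, the Weyl bound $L(\frac12,\chi)\ll_\varepsilon q^{1/6+\varepsilon}$ holds for all $q$ by work of Petrow and Young \cite{PY}. The analogue of \eqref{HB} was obtained by Nunes \cite{Nunes} for smooth square-free $q$, and by Mili\'cevi\'c and White \cite{MW} for powers of an odd prime $p$. For fixed odd $p$, Miao and Zhang \cite{MZ} have since reached the exponent $2-51/261961$ by adding further arguments to the reduction and the stationary phase evaluations of \cite{MW}. We do not pursue such savings. Our purpose is to prove the theorem of \cite{MW} with as little machinery as possible.

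\begin{thm}
\label{main}
If $q$ is a power of a prime $p$, then
\[
\sum_{\chi\Mod q}\big|L\big(\tfrac12,\chi\big)\big|^{12}\ll_\varepsilon p^6q^{2+\varepsilon}.
\]
\end{thm}

For odd $p$, and with an unspecified absolute constant in place of $6$, this is \cite[Theorem~1]{MW}. We deduce it from a second moment bound over an arbitrary set of characters.

\begin{thm}
\label{sets}
If $q$ is a power of a prime $p$ and $\cX$ is a set of $R$ primitive characters modulo $q$, then
\[
\sum_{\chi\in\cX}\big|L\big(\tfrac12,\chi\big)\big|^2\ll_\varepsilon p\,q^{1/3+\varepsilon}R^{5/6}.
\]
\end{thm}

In particular, $|L(\frac12,\chi)|>V$ for only $O_\varepsilon(p^6q^{2+\varepsilon}V^{-12})$ primitive $\chi$, which recovers \cite[Theorem~2]{MW}.

The proof in \cite{MW} transforms a short second moment by Poisson summation and evaluates the resulting complete sums in terms of $p$-adic logarithms, $p$-adic square roots and Gauss sums. It then applies stationary phase a second time, to products of these evaluations. The family is subdivided using a second auxiliary modulus, and the extreme ranges of $V$ are handled by quoting the fourth moment and the Weyl bound. Here all of this is replaced by a change of variable and one elementary character sum estimate. The only results we quote are the approximate functional equation and the divisor bound.

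The plan of summing short second moments over a set of large values by a Hal\'asz--Montgomery argument is Heath-Brown's \cite{HB12}, and we use it in the form given to it in \cite{Nunes,MW}. Averaging over a coset of characters amounts to the $q$-analogue of van der Corput's method \cite{HBhybrid}, as Young \cite{Young} explains. Our Proposition~\ref{aggregate} is in substance the endpoint $q_2=q$ of \cite[Proposition~3]{MW}; what is new is its proof. The change of variable is the shift of Burgess \cite{Burgess}, applied to a non-multiplicative function as by Friedlander and Iwaniec \cite{FI} (see also \cite[\S16]{FKMS}). We are not aware of an earlier use of it for the twelfth moment.

\smallskip
\textbf{Overview:} In this sketch we ignore powers of $p$ and factors $q^\varepsilon$. Write $q=dQ$. Averaging $|\sum_{m\leqslant N}\chi(m)|^2$ over the twists of $\chi$ by characters modulo $d$, and then summing over $\chi$, leads to
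\[
\sum_{h\leqslant N/d}\ \sum_{m\leqslant N}F(h/m),\qquad F(y)=\sum_\chi\chi(1+dy),
\]
where $N\leqslant q^{1/2}$ and $h/m$ is a residue modulo $Q$. For $k$ up to about $d$, the shift $m\mapsto m+hk$ roughly preserves the range of $m$, and it sends $y=h/m$ to $y/(1+ky)$. The fractions $h/m$ are essentially distinct modulo $Q$, so the Cauchy--Schwarz inequality reduces the problem to the complete sums
\[
\sum_{y\Mod Q}\chi\Big(1+\frac{dy}{1+ky}\Big)\overline{\chi'}(1+dy),\qquad |k|<d.
\]
For $k=0$ these are given by orthogonality. For $k\neq0$ they are at most $Q^{1/2}(k,q)$, regardless of how close $\chi$ is to $\chi'$. The second moment over $R$ characters is therefore at most
\[
dR+(qR/d)^{1/2}+(qd)^{1/4}R,
\]
and Theorem~\ref{sets} results from choosing $d$ near $q^{1/3}R^{-2/3}$.

\smallskip
\textbf{Notation:} Throughout, $q=p^n$ with $p$ any prime and $n\geqslant1$. Implied constants depend at most on $\varepsilon>0$, and never on $p$. The value of $\varepsilon$ may change between occurrences. We put $e(z)=e^{2\pi iz}$, and write $\ord_p$ for the $p$-adic valuation and $(a,b)$ for the greatest common divisor. In a residue modulo a power of $p$, division by an integer prime to $p$ means multiplication by its inverse.

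\section{Preliminaries}

\subsection{Approximate functional equation}
We will work with the unsmoothed sums
\[
T(\chi;N):=\sum_{1\leqslant m\leqslant N}\chi(m),
\]
of length at most $X:=q^{1/2}\log q$.

\begin{lem}
\label{AFE}
For every primitive $\chi$ modulo $q$,
\[
\big|L\big(\tfrac12,\chi\big)\big|^2\ll1+\log q\int_1^X\frac{|T(\chi;N)|^2}{N}\,\frac{\mathrm{d}N}{N}.
\]
\end{lem}

\begin{proof}
Necessarily $q\geqslant3$, so $X>1$. Let $c=\frac14$ if $\chi$ is even and $c=\frac34$ if $\chi$ is odd. The approximate functional equation \cite[Theorem~5.3]{IK}, with test function $1$, states that
\[
L\big(\tfrac12,\chi\big)=\sum_{m\geqslant1}\big(\chi(m)+\epsilon_\chi\overline\chi(m)\big)w(m),\qquad
w(x)=\frac{x^{-1/2}}{\Gamma(c)}\int_{\pi x^2/q}^\infty e^{-u}u^{c-1}\dx u,
\]
where $|\epsilon_\chi|=1$. Since $w'(x)\ll x^{-3/2}e^{-x^2/q}$, partial summation gives
\[
L\big(\tfrac12,\chi\big)\ll\int_1^\infty|T(\chi;N)|\,N^{-3/2}e^{-N^2/q}\dx N.
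\]
The range $N>X$ contributes $O(1)$, because $|T(\chi;N)|\leqslant N$. Apply the Cauchy--Schwarz inequality to the rest.
\end{proof}

\subsection{Completion}
The following standard device removes a restriction to an interval.

\begin{lem}
\label{completion}
For a positive integer $d$, a set $\cK\subseteq\{0,1,\dots,d-1\}$, complex numbers $c_k$ and an interval $I$,
\[
\Big|\sum_{k\in\cK\cap I}c_k\Big|\leqslant\sum_{|v|\leqslant d/2}\frac1{1+|v|}\Big|\sum_{k\in\cK}c_ke(kv/d)\Big|.
\]
\end{lem}

\begin{proof}
For integers $0\leqslant k<d$, the indicator function of $I$ equals $\sum_{-d/2<v\leqslant d/2}\beta_ve(kv/d)$, where $\beta_v=d^{-1}\sum_{j\in I\cap[0,d)}e(-jv/d)$. We have $|\beta_0|\leqslant1$, and for $v\neq0$ summing the geometric progression gives $|\beta_v|\leqslant1/(2|v|)\leqslant1/(1+|v|)$.
\end{proof}

\section{Short second moment}

In this section and the next two, we fix a real number $1\leqslant N\leqslant X$ and a factorization
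\[
q=dQ,\qquad p\mid d.
\]
The characters modulo $d$ form a subgroup of the characters modulo $q$. The short second moment is the sum over a coset of this subgroup,
\[
S(\chi):=\frac1N\sum_{\psi\Mod d}|T(\chi\psi;N)|^2.
\]

\subsection{Opening the square}
Let $\cY$ be a set of characters modulo $q$, and define
\[
F(y):=\sum_{\chi\in\cY}\chi(1+dy)\qquad(y\in\Z/Q\Z).
\]
By orthogonality, $S(\chi)$ is $\varphi(d)/N$ times the sum of $\chi(m')\overline\chi(m)$ over $1\leqslant m,m'\leqslant N$ with $m'\equiv m\Mod d$. We separate the terms $m'=m$, pair the others by conjugation, and write $m'=m+hd$. This gives
\begin{equation}
\label{opened}
\sum_{\chi\in\cY}S(\chi)\leqslant d|\cY|+\frac{2d}N|B|,\qquad
B:=\sum_{1\leqslant h\leqslant N/d}\ \sum_{\substack{1\leqslant m\leqslant N-hd\\ p\nmid m}}F(h/m).
\end{equation}

\subsection{Shifting the off-diagonal terms}
For integers $k$ divisible by $p$, define
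\begin{equation}
\label{Cdef}
\sigma_k(y):=\frac y{1+ky}\quad(y\in\Z/Q\Z),\qquad
C(k):=\sum_{y\Mod Q}F(\sigma_k(y))\overline{F(y)}.
\end{equation}
We have $\sigma_k\circ\sigma_{k'}=\sigma_{k+k'}$, and $\sigma_0$ is the identity, so each $\sigma_k$ permutes $\Z/Q\Z$.

Let $\cK$ be the set of multiples of $2p$ in $[0,d)$, so that $K:=|\cK|\geqslant d/(2p)$. (The factor $2$ is only there to accommodate $p=2$.) For $k\in\cK$, replace $m$ by $m+hk$ in the inner sum of $B$. This preserves the condition $p\nmid m$ and turns $h/m$ into $\sigma_k(h/m)$. The new variable satisfies $|m|\leqslant N$, since $0\leqslant hk\leqslant N$. Summing over $k$, we obtain the identity
\[
KB=\sum_{1\leqslant h\leqslant N/d}\ \sum_{\substack{|m|\leqslant N\\ p\nmid m}}\ \sum_{\substack{k\in\cK\\ 1\leqslant m+hk\leqslant N-hd}}F\big(\sigma_k(h/m)\big).
\]
Let $\nu(y)$ count the pairs $(h,m)$ in the two outer sums with $h/m\equiv y\Mod Q$. For each pair, the inequalities in the inner sum confine $k$ to an interval. Hence, by Lemma~\ref{completion},
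\begin{equation}
\label{shifted}
K|B|\leqslant\sum_{|v|\leqslant d/2}\frac1{1+|v|}\sum_{y\Mod Q}\nu(y)|G_v(y)|,\qquad
G_v(y):=\sum_{k\in\cK}e(kv/d)F(\sigma_k(y)).
\end{equation}

The sum $\sum_y\nu(y)^2$ counts the solutions of $hm'\equiv h'm\Mod Q$, with $(h,m)$ and $(h',m')$ as above. There are at most $2N^2/d$ choices of $h$ and $m'$. Once these are made, $h'm$ is a non-zero integer of absolute value at most $N^2/d$ in a given class modulo $Q$. It has at most $1+2N^2/q\ll q^\varepsilon$ possible values, and by the divisor bound each value arises from $O(q^\varepsilon)$ pairs $(h',m)$. Thus
\begin{equation}
\label{nu}
\sum_{y\Mod Q}\nu(y)^2\ll q^\varepsilon N^2/d.
\end{equation}
For $G_v$, we expand the square and substitute $y\mapsto\sigma_{-k'}(y)$ in the term indexed by $(k,k')$, finding
\begin{equation}
\label{G}
\sum_{y\Mod Q}|G_v(y)|^2\leqslant\sum_{k,k'\in\cK}|C(k-k')|\leqslant K\sum_{|k|<d,\ 2p\mid k}|C(k)|.
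\end{equation}
Now apply the Cauchy--Schwarz inequality to the sum over $y$ in \eqref{shifted}, use \eqref{nu} and \eqref{G}, and insert the result into \eqref{opened}. Since $d/K\leqslant2p$, this proves the following.

\begin{prop}
\label{reduction}
For every set $\cY$ of characters modulo $q$, with $C(k)$ as in \eqref{Cdef},
\[
\sum_{\chi\in\cY}S(\chi)\ll d|\cY|+q^\varepsilon\bigg(p\sum_{|k|<d,\ 2p\mid k}|C(k)|\bigg)^{1/2}.
\]
\end{prop}

\section{An exponential sum estimate}

We bound the sums making up $C(k)$ by the usual method for prime power moduli (compare \cite[\S12.3]{IK}), which is to translate the variable by multiples of about $Q^{1/2}$.

\begin{prop}
\label{complete}
Let $\chi,\chi'$ be primitive characters modulo $q$, possibly equal. If $2p\mid k$ and $0<|k|<d$, then
\[
\bigg|\sum_{y\Mod Q}\chi\big(1+d\sigma_k(y)\big)\overline{\chi'}(1+dy)\bigg|\leqslant(pQ)^{1/2}(2k,q).
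\]
\end{prop}

\begin{proof}
Write $Q=rs$ with $s=r$ or $s=pr$, so that $Q\mid s^2$ and $s\leqslant(pQ)^{1/2}$. If $r=1$ the trivial bound suffices, so assume $p\mid r$. Since $q\mid(ds)^2$, the map $t\mapsto1+dst$ is a homomorphism from $\Z/r\Z$ to $(\Z/q\Z)^\times$. Hence there are integers $a,a'$ such that, for all $t$,
\[
\chi(1+dst)=e(at/r),\qquad\chi'(1+dst)=e(a't/r).
\]
By primitivity, neither character equals $1$ at $1+q/p$. Taking $t=r/p$, we see that $p\nmid aa'$.

From $Q\mid s^2$ we also get $\sigma_k(y+st)\equiv\sigma_k(y)+st/(1+ky)^2\Mod Q$. As $1+d\sigma_k(y)\equiv(1+(k+d)y)/(1+ky)\Mod q$, replacing $y$ by $y+st$ multiplies the summand by $e(t\lambda(y)/r)$, where
\[
\lambda(y)\equiv\frac a{(1+ky)(1+(k+d)y)}-\frac{a'}{1+dy}\Mod r.
\]
Averaging over $t$ modulo $r$ removes every $y$ with $\lambda(y)\not\equiv0\Mod r$. The absolute value of our sum is therefore at most the number of $y$ modulo $Q$ with
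\[
a'(1+ky)\big(1+(k+d)y\big)-a(1+dy)\equiv0\Mod r.
\]
If $y_1$ and $y_2$ are two solutions, then subtraction gives
\[
(y_1-y_2)\big[\,2a'k+(a'-a)d+a'k(k+d)(y_1+y_2)\,\big]\equiv0\Mod r.
\]
The first term in the bracket has valuation $\ord_p(2k)$. The second has larger valuation, because $\ord_pd>\ord_pk$ and $a'-a$ is even when $p=2$. The third has valuation at least $2\ord_pk$, which is also larger, because $2p\mid k$. So the bracket has valuation exactly $\ord_p(2k)$, and $y_1\equiv y_2$ modulo $r/(2k,r)$. This leaves at most $s\,(2k,r)\leqslant(pQ)^{1/2}(2k,q)$ solutions modulo $Q$.
\end{proof}

\section{Second moment estimate over a set}

Propositions~\ref{reduction} and \ref{complete} combine to give the following bound, in which $d$ is still at our disposal.

\begin{prop}
\label{aggregate}
For every set $\cX$ of $R$ primitive characters modulo $q$,
\[
\sum_{\chi\in\cX}\frac{|T(\chi;N)|^2}N\ll q^\varepsilon\Big(dR+(pqR/d)^{1/2}+(p^3qd)^{1/4}R\Big).
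\]
If $d=p$, the last term may be omitted.
\end{prop}

\begin{proof}
Form $\cY\subseteq\cX$ by keeping one character from each coset of the characters modulo $d$ that meets $\cX$. Then $|\cY|\leqslant R$, and the left-hand side is at most $\sum_{\chi\in\cY}S(\chi)$.

The residues $1+dy$, with $y$ modulo $Q$, make up the kernel of $(\Z/q\Z)^\times\to(\Z/d\Z)^\times$. Distinct members of $\cY$ restrict to distinct characters of this kernel, so $C(0)=Q|\cY|\leqslant QR$ by orthogonality. For the other $k$ we use Proposition~\ref{complete} and the bound $\sum_{0<k<d}(k,q)\leqslant\sum_{g\mid q}g\cdot(d/g)\ll d\log q$. Altogether,
\[
\sum_{|k|<d,\ 2p\mid k}|C(k)|\ll QR+R^2(pQ)^{1/2}d\log q.
\]
If $d=p$, only $k=0$ occurs and the second term is absent. The claim now follows from Proposition~\ref{reduction} and $Q=q/d$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{sets}}

We begin with Theorem~\ref{sets}, where we may assume $1\leqslant R\leqslant q$. Put $D=q^{1/3}R^{-2/3}$ and $U=q^{1/3}R^{5/6}$, so that
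\[
(qR/D)^{1/2}=(qD)^{1/4}R=U,\qquad DR\leqslant U,\qquad R\leqslant U.
\]
In Proposition~\ref{aggregate}, take $d$ to be the least of $p,p^2,\dots,q$ with $d\geqslant D$. The middle term is then at most $p^{1/2}U$. If $d=p$, the first term is at most $pU$ and the last is omitted. If $d>p$, then $d<pD$, so the first and last terms are both at most $pU$. In either case,
\[
\sum_{\chi\in\cX}\frac{|T(\chi;N)|^2}N\ll p\,q^{1/3+\varepsilon}R^{5/6}\qquad(1\leqslant N\leqslant X),
\]
and Theorem~\ref{sets} follows from Lemma~\ref{AFE}.

Finally, list the primitive characters modulo $q$ as $\chi_1,\chi_2,\dots$ in decreasing order of $|L(\frac12,\chi)|$. Theorem~\ref{sets}, applied to the first $R$ of them, gives $R\,|L(\frac12,\chi_R)|^2\ll p\,q^{1/3+\varepsilon}R^{5/6}$, that is,
\[
\big|L\big(\tfrac12,\chi_R\big)\big|^{12}\ll\frac{p^6q^{2+\varepsilon}}R.
\]
Summing over the at most $q$ values of $R$ shows that the primitive characters contribute $O(p^6q^{2+\varepsilon})$ to the twelfth moment. Every non-principal character modulo $q$ has the same $L$-function as the primitive character inducing it, whose modulus is $p^j$ with $1\leqslant j\leqslant n$. The principal character contributes at most $|\zeta(\frac12)|^{12}$. Hence
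\[
\sum_{\chi\Mod q}\big|L\big(\tfrac12,\chi\big)\big|^{12}\ll1+p^6\sum_{j=1}^np^{j(2+\varepsilon)}\ll p^6q^{2+\varepsilon},
\]
which is Theorem~\ref{main}.\qed

\end{document}
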